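\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Posterior Contraction Rates for Parameters\\ under Weak Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mou, Ho, Wainwright, Bartlett and Jordan bound the contraction radius of a posterior by the solution of a fixed point equation, which balances the growth of the population log-likelihood against a stochastic term. We show that in well-specified models the stochastic term enters only through its logarithm. For growth $\mu r^{\alpha+1}$ and gradient noise $r^\beta\sqrt{d/n}$, where $\alpha>2\beta+1$, this improves the radius $(d/n)^{1/(2\alpha-2\beta)}$ to
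\[
(1+o(1))\Big(\frac{\kappa^*\,d\log(n/d)}{\mu n}\Big)^{\frac1{\alpha+1}},
\qquad \kappa^*=(\alpha-2\beta-1)\Big(\frac12+\frac1{\sqrt{\beta+1}}\Big).
\]
The exponent, the logarithm and the constant are all optimal as $n/d\to\infty$. For possibly mis-specified models, we show that the original rate is optimal and that it holds without the smoothness, convexity and differential inequalities assumed previously.
\end{abstract}

\section{Introduction}

A posterior distribution is useful for estimation to the extent that it places its mass near the parameter that generated the data. Consistency results go back to Doob~\cite{Doob} and Schwartz~\cite{Schwartz}. Rates were obtained from tests, entropy and prior mass by Le Cam~\cite{LeCam}, Ghosal et al.~\cite{GGV} and Shen and Wasserman~\cite{SW}, with non-asymptotic versions due to Zhang~\cite{Zhang} and Birg\'e~\cite{Birge}. These results measure error between densities. More recent work treats the parameter directly, by Langevin diffusions~\cite{Mou} or by Wasserstein dynamics~\cite{DFM}. This paper determines the rates that follow from the hypotheses of the diffusion approach.

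\subsection{From growth conditions to contraction rates}

Let $F_n$ and $F$ be the sample and population log-likelihoods of a model in dimension $d$. Mou et al.~\cite{Mou} assume that, at distance $r$ from the target $\theta^*$, one has $-\ip{\nabla F(\theta)}{\theta-\theta^*}\ge\psi(r)$ and $|\nabla F_n-\nabla F|\le\eps(n,\delta)\zeta(r)$. Their Theorem~2 bounds the contraction radius by the solution $z^*$ of
\begin{equation}\label{eq:old}
\psi(z)=\eps(n,\delta)\,z\zeta(z)+\frac{Bz+d+\log(1/\delta)}{n},
\end{equation}
where $B$ depends on the prior. It also requires Lipschitz gradients, two convexity conditions, and two differential inequalities for $(\psi,\zeta)$. Alberola Boloix and Casado Telletxea~\cite{AC} have extended the theorem to Hilbert spaces, with the same form of equation and the same conditions on $(\psi,\zeta)$. The principal special case, treated in Corollary~1 and Theorem~3 of~\cite{Mou}, is
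\begin{equation}\label{eq:power}
\psi(r)=\mu r^{\alpha+1},\qquad \zeta(r)=r^\beta,\qquad
\eps(n,\delta)=\sqrt{(d+\log(1/\delta))/n}.
\end{equation}
Here equation~\eqref{eq:old} gives the rate $(d/n)^{\min\{1/(\alpha+1),\,1/(2\alpha-2\beta)\}}$.

This rate can be far from the truth. If the Fisher information is singular but not zero, then typically $\alpha=3$ and $\beta=0$. The bound is then $(d/n)^{1/6}$, whereas familiar models of this type contract with exponent $1/4$.

\subsection{Our contributions}

\paragraph{A smaller fixed point equation:} In a well-specified model, the stochastic term $\sqrt{d/n}\,z\zeta(z)$ can be replaced by
\[
\frac dn\log\Big(1+\sqrt{n/d}\;z\zeta(z)\Big)
\]
(Theorem~\ref{thm:log}). In the case~\eqref{eq:power}, a well-specified model with common support must have $\alpha\ge2\beta+1$. We obtain a strictly better exponent for every such pair off the boundary $\alpha=2\beta+1$.

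\paragraph{The exact worst-case radius:} The logarithm is not an artifact. We find the worst-case radius over well-specified models, including its leading constant, uniformly in the dimension. Over mis-specified models, the exponent of~\cite{Mou} cannot be improved (Theorem~\ref{thm:exact}).

\paragraph{Removal of the side conditions:} For arbitrary models, equation~\eqref{eq:old} controls the posterior with no shape condition on $\psi$ or $\zeta$ and no Lipschitz condition (Theorem~\ref{thm:general}). The same is true in Hilbert space (Proposition~\ref{prop:hilbert}). This part is elementary, and it also settles the dependence on $B$ and $\mu$ left open after Theorem~1 of~\cite{Mou}.

\medskip
Several of our tools are borrowed. The comparison with a one-dimensional law in Theorem~\ref{thm:general}(b) is the radial dominance principle that Contador et al.~\cite{CPV} use for proximal estimators. Bounding fractional moments over a partition follows~\cite{WLP,Zhang,Xing}, and localizing the prior by the population risk follows Catoni~\cite{Catoni} and Zhang~\cite{Zhang}. Lemma~\ref{lem:cgf} is a variant of known comparisons between Kullback--Leibler and Hellinger distances~\cite{WS,Kaji}. The lower bound embeds Derrida's random energy model~\cite{Derrida} in a likelihood, in the spirit of the inconsistency example in~\cite{BSW}. To our knowledge, the improved equation under the hypotheses of~\cite{Mou}, the constant $\kappa^*$ and the matching constructions are new.

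Section~\ref{sec:setup} states the assumptions. Sections~\ref{sec:general} and~\ref{sec:well} treat general and well-specified models. Section~\ref{sec:example} gives an example, and Section~\ref{sec:disc} lists what remains open. All proofs are in the appendices.

\paragraph{Notation.} We write $|\cdot|$ for the Euclidean norm, $\ball(r)$ for the open ball of radius $r$ about the origin, and $\|Y\|_s=(\E|Y|^s)^{1/s}$ for $s>0$. Numbered results of~\cite{Mou} refer to the arXiv version.

\section{Background and problem formulation}\label{sec:setup}

\subsection{Posterior contraction for parameters}

We translate so that $\theta^*=0$ and take $\Theta=\ball(r_0)\subset\R^d$, with $0<r_0\le\infty$. If the actual parameter space is larger, the results describe the posterior conditioned on this ball. Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, let $p_\theta$ be the model densities, and let $\pi$ be the prior density. Put
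\[
\ell_\theta=\log\frac{p_\theta}{p_0},\qquad F_n(\theta)=\frac1n\sum_{i=1}^n\ell_\theta(X_i),\qquad F(\theta)=\E\ell_\theta(X),\qquad K=-F.
\]
We assume that $F$, $\log\pi$ and almost every $\theta\mapsto\ell_\theta(X)$ are finite and continuous on $\Theta$, and $C^1$ away from the origin. The posterior $\Pi(d\theta)\propto e^{nF_n(\theta)}\pi(\theta)d\theta$ is assumed to be proper. It \emph{contracts at radius $z$} (at level $\delta$) if $\Pi(|\theta|\ge z)\le\delta$ with probability at least $1-\delta$.

\subsection{Conditions on the prior and the likelihood}

Let $\psi$ and $\zeta>0$ be locally bounded Borel functions on $(0,r_0)$, and let $B\ge0$. The following conditions come from~\cite{Mou}.
\begin{description}
\item[(B)] $\ip{\nabla\log\pi(\theta)}{\theta}\le B|\theta|$ for all $\theta\ne0$.
\item[(W.1)] $-\ip{\nabla F(\theta)}{\theta}\ge\psi(|\theta|)$ for all $\theta\ne0$.
\item[(W.2)] With probability at least $1-\delta$, we have $|\nabla F_n(\theta)-\nabla F(\theta)|\le\eps(n,\delta)\zeta(|\theta|)$ for all $\theta\ne0$.
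\end{description}
As in the proofs of~\cite{Mou}, a single event serves all radii in (W.2). When the integrals converge, we set
\[
\Psi(r)=\int_0^r\psi(s)\frac{ds}s,\qquad \sigma(r)=\int_0^r\zeta(s)\,ds .
\]

Say that a random variable $Y$ \emph{has scale} $c$ if $\E e^{sY/c}\le e^{s^2/2}$ for $|s|\le1$. For well-specified models we can replace (W.2) by a pointwise condition of the kind used by Spokoiny~\cite{Spok}.
\begin{description}
\item[(E)] For each $\theta\ne0$ and each unit vector $v$, the variable $\ip{\nabla\ell_\theta(X)-\nabla F(\theta)}{v}$ has scale $\zeta(|\theta|)$.
\end{description}
Although (E) does not involve $d$, it is not an additional hypothesis.

\begin{lemma}\label{lem:tensor}
If (W.2) holds for all $n$ and $\delta$ with $\eps(n,\delta)=\sqrt{(d+\log(1/\delta))/n}$, then (E) holds.
\end{lemma}
\noindent The proof is in Appendix~\ref{app:aux}.

\section{Results for general models}\label{sec:general}

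Fix $n$ and $\delta$, write $\eps=\eps(n,\delta)$, and define
\[
h(r)=n\psi(r)-n\eps r\zeta(r)-Br,\qquad \underline h(r)=\inf_{r\le s<r_0}h(s).
\]

\begin{theorem}\label{thm:general}
Assume (B), (W.1) and (W.2).
\begin{enumerate}
\item[(a)] On the event in (W.2), for every $z<r_0$,
\[
\Pi(|\theta|\ge z)\le\exp\Big(-\int_0^z(\underline h(r)-d)_+\frac{dr}r\Big).
\]
In particular, if the left side of~\eqref{eq:old} is at least the right side on $[z^*,r_0)$, then the posterior contracts at radius $ez^*$.
\item[(b)] Suppose that $q(r)=r^{d-1}\exp(-\int^rh(s)\,ds/s)$ is integrable on $(0,r_0)$, and let $\nu$ be the law with density proportional to $q$. On the same event, $\Pi(|\theta|\ge z)\le\nu([z,r_0))$ for all $z$.
\item[(c)] Suppose that $r_0<\infty$ and that $\psi(r)/r$ and $\zeta(r)$ are continuous and integrable. For each $(n,d,\delta,\eps,B)$, some model satisfies the assumptions and, with probability at least $1-\delta$, gives equality in (b) for all $z$.
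\end{enumerate}
\end{theorem}
\noindent Appendix~\ref{app:general} contains the proof.

Part (a) covers both the global and the local setting of~\cite{Mou}. It allows offsets $\psi(r)=\mu r^{\alpha+1}-\varsigma$, and non-convex profiles such as $\min(r,r^2)$, which arises in logistic regression. Some prefactor in front of $z^*$ is needed, although none is displayed in~\cite{Mou}. Indeed, for $\psi(r)=r^2$ and $\eps=B=0$, the radius $z^*$ itself would require $\PP(\chi^2_d\ge d+\log(1/\delta))\le\delta$, which fails for small fixed $\delta$ and large $d$.

\begin{corollary}\label{cor:strong}
In Theorem~\ref{thm:general}, let $\psi(r)=\mu r^2$ and $\eps\zeta(r)=\eps_1r+\eps_2$, with $m=\mu-\eps_1>0$. Then the posterior contracts at radius
\[
\frac{\eps_2+B/n}{m}+\frac{\sqrt d+\sqrt{2\log(1/\delta)}}{\sqrt{nm}} .
\]
For $\delta\le1/4$, this is optimal up to a universal factor among bounds valid for all $r_0$.
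\end{corollary}

The tail bound has a dimension-free counterpart. In the next statement only, the center $\theta^*$ is arbitrary.

\begin{proposition}\label{prop:hilbert}
Let $Q$ be a positive trace-class operator on a separable Hilbert space, and let $\Pi\propto e^{\Phi}\,dN(0,Q)$ be a probability measure. Suppose that $\Phi$ is $C^1$, that $Q\nabla\Phi$ is bounded on balls, and that $\ip{\theta-Q\nabla\Phi(\theta)}{\theta-\theta^*}\ge h(|\theta-\theta^*|)$ for some function $h$. Then
\[
\Pi(|\theta-\theta^*|\ge z)\le\exp\Big(-\frac1{\|Q\|}\int_0^z(\underline h(r)-\tr Q)_+\frac{dr}r\Big).
\]
\end{proposition}

In the setting of~\cite{AC}, one may take $h(r)=n\psi(r)-n\eps r\zeta(r)-(B+|\theta^*|)r$, where the term $|\theta^*|$ comes from the Gaussian reference measure. This gives the radius $ez^*$ with $\tr Q+\|Q\|\log(1/\delta)$ in place of $d+\log(1/\delta)$. The monotone drift, convexity and differential inequalities assumed there are not needed.

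\section{Results for well-specified models}\label{sec:well}

The extremal model in Theorem~\ref{thm:general}(c) is mis-specified. We now impose the following condition.
\begin{description}
\item[(S)] $P=P_0$, and $P_\theta\ll P_0$ for all $\theta$. Thus $\E e^{\ell_\theta(X)}=1$.
\end{description}
Under (S), (E) and (W.1), Lemmas~\ref{lem:scale} and~\ref{lem:cgf} below give
\begin{equation}\label{eq:sandwich}
\Psi(|\theta|)\le K(\theta)\le\sigma(|\theta|)^2/2\qquad\text{whenever }\sigma(|\theta|)\le1 .
\end{equation}
In the case~\eqref{eq:power}, this forces $\alpha\ge2\beta+1$.

\subsection{A logarithmic fixed point equation}

We use one growth condition, which holds in the case~\eqref{eq:power} for all $\alpha\ge0$ and $\beta>-1$.
\begin{description}
\item[(G)] The function $\psi(r)/r$ is positive and non-decreasing. For some $\gamma\in(0,1]$, the function $\omega(r)=r\zeta(r)$ satisfies $(r'/r)^\gamma\le\omega(r')/\omega(r)\le(r'/r)^{1/\gamma}$ for $0<r\le r'<r_0$.
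\end{description}

\begin{theorem}\label{thm:log}
Assume (B), (W.1), (E), (S) and (G). There is a constant $C=C(\gamma)$ with the following property. Let $n\ge Cd$, let $0<z<R\le r_0$ with $R$ finite, and suppose that
\begin{gather}
\psi(z)\ge C\Big\{\frac dn\log\Big(1+\sqrt{n/d}\;z\zeta(z)\Big)+\frac{Bz+d+\log(1/\delta)}n\Big\},\label{eq:new}\\
r\zeta(r)\log\big(e+1/\psi(r)\big)\le1/C\qquad\text{for }z\le r<R.\label{eq:small}
\end{gather}
Then $\Pi(2z\le|\theta|<R)\le\delta$ with probability at least $1-\delta$.

Condition (S) may be replaced by the two conditions $\E e^{\ell_\theta(X)}\le1$ and $K(\theta)\le L_1|\theta|^2/2$, provided that $\zeta(z)$ is replaced by $\zeta(z)+\sqrt{L_1}$ in~\eqref{eq:new}.
\end{theorem}
\noindent Appendix~\ref{app:log} contains the proof.

Since $\log(1+x)\le x$, the braces in~\eqref{eq:new} are at most the right side of~\eqref{eq:old} when $\eps\ge\sqrt{d/n}$. In the case~\eqref{eq:power}, condition~\eqref{eq:small} holds on a ball whose radius does not depend on $n$ or $d$. The mass beyond $R$ is controlled by Theorem~\ref{thm:general}. The last assertion covers well-specified models without common support when $\nabla F$ is $L_1$-Lipschitz, as is assumed in~\cite{Mou}.

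\subsection{The exact worst-case radius}

Fix $\mu>0$, $B\ge0$, and exponents with $\alpha\ge0$, $\beta>-1$ and $\alpha>2\beta+1$. Let $\mathcal M_d$ be the class of models, data distributions and priors on $\ball(r_0)\subset\R^d$ that satisfy (B), (W.1) and (W.2) with the functions~\eqref{eq:power}, at all sample sizes and all levels. Now fix a level $\delta\in(0,1)$. Let $\mathcal R(n,d)$ be the infimum of the radii at which every member of $\mathcal M_d$ contracts. Define $\mathcal R_S(n,d)$ in the same way for the members that satisfy (S). Put
\[
z_{n,d}(\kappa)=\Big(\frac{\kappa\,d\log(n/d)}{\mu n}\Big)^{\frac1{\alpha+1}},\qquad
\kappa^*=(\alpha-2\beta-1)\Big(\frac12+\frac1{\sqrt{\beta+1}}\Big).
\]

\begin{theorem}\label{thm:exact}
There is $\bar r=\bar r(\alpha,\beta,\mu)\in(0,1]$ such that the following hold for each fixed $r_0\le\bar r$. In (a) and (b), the limit is $n/d\to\infty$, uniformly in $d\ge1$.
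\begin{enumerate}
\item[(a)] $\mathcal R(n,d)\asymp(d/n)^{1/(2\alpha-2\beta)}$.
\item[(b)] $\mathcal R_S(n,d)=(1+o(1))\,z_{n,d}(\kappa^*)$.
\item[(c)] For each $d$ and $\kappa<\kappa^*$, there is a single member of $\mathcal M_d$ satisfying (S) for which $\Pi(|\theta|\ge z_{n,d}(\kappa))\to1$ in probability along a sequence of sample sizes.
\end{enumerate}
\end{theorem}
\noindent Appendix~\ref{app:exact} contains the proof.

For $\alpha=3$ and $\beta=0$, the worst-case radius is of order $(d/n)^{1/6}$ in general, and is asymptotic to $(3d\log(n/d)/(\mu n))^{1/4}$ under correct specification. When $\beta\ge0$, the extremal models in (b) have uniformly Lipschitz $\nabla F$, so that assumption would not lower the constant. The upper bound extends to the global setting of Corollary~1 in~\cite{Mou}, whose assumptions imply the two monotonicity conditions below.

\begin{corollary}\label{cor:global}
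Let $\Theta=\R^d$. Assume (B), (S), (W.1), and (W.2) at all sample sizes and levels, with $\eps$ as in~\eqref{eq:power}. Suppose that $\psi$ and $\zeta$ are fixed functions that agree with~\eqref{eq:power} near zero, and that $\psi(r)/r$ and $\psi(r)/(r\zeta(r))$ are non-decreasing. Then the posterior contracts at radius $(1+o(1))z_{n,d}(\kappa^*)$ as $n/d\to\infty$.
\end{corollary}

\noindent\textit{Proof overview:} At radius $z$, the noise has at most about $e^\Lambda$ essentially different values, where $\Lambda=d\log(\sqrt{n/d}\,z\zeta(z))$. By~\eqref{eq:sandwich}, a central ball of relative volume $e^{-A}$, with $A\approx\Lambda/(\beta+1)$, has likelihood ratio close to one on this exponential scale. A fractional moment bound, combined with a dilation toward the origin, gives contraction once
\[
n\Psi(z)>\min_{0<w<1}\Big(\frac\Lambda w+\frac{wA}{1-w}\Big)=\Lambda+2\sqrt{A\Lambda}.
\]
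For the lower bound, we let $nK$ climb to a plateau of height $A$ just outside the central ball, and place $e^\Lambda$ cells with independent noise at radius $z$. The best cell has weight $\exp\{-(\sqrt{n\Psi(z)+A}-\sqrt\Lambda)^2\}$. This exceeds the inner weight $e^{-A}$ up to the same threshold.

\section{An illustrative example}\label{sec:example}

Let $d=2p$ and $\theta=(\xi,\upsilon)\in\R^p\times\R^p$. Fit the mixture
\[
P_\theta=\tfrac12N(\xi+\upsilon,I_p)+\tfrac12N(\xi-\upsilon,I_p)
\]
to data from $N(0,I_p)$. This is the over-specified mixture of~\cite{Mou}, except that its center $\xi$ is unknown.

\begin{corollary}\label{cor:mix}
There are universal constants $r_0,C>0$ such that, under (B) and for $n\ge Cd$, the posterior on $\ball(r_0)$ contracts at radius
\[
C\Big(\frac{d\log(n/d)+\log(1/\delta)}n\Big)^{1/4}+C\Big(\frac Bn\Big)^{1/3}.
\]
\end{corollary}

The exponent $1/4$ is classical for fixed $d$~\cite{Chen,Nguyen}, but equation~\eqref{eq:old} cannot produce it. The score at the origin is $(X,0)$, so a non-decreasing $\zeta$ must satisfy $\eps\zeta\gtrsim\sqrt{d/n}$ for $\delta\le1/2$. The directions with $\xi=0$ force $\psi(r)\le r^4$. Hence $z^*\gtrsim(d/n)^{1/6}$.

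\section{Discussion}\label{sec:disc}

The growth and perturbation conditions of~\cite{Mou} lead to two different worst-case rates, according to whether the model is well specified. Some questions remain. We have the leading constant for power laws at a fixed level $\delta$, but not on the boundary $\alpha=2\beta+1$, where Theorem~\ref{thm:general} gives $(d/n)^{1/(\alpha+1)}$ with no logarithm. Theorem~\ref{thm:exact}(a) is sharp only up to constants. Finally, our well-specified extremal models have high-dimensional or sequence-valued observations. Further structure, such as analyticity in fixed dimension, may remove the logarithm.

\appendix
\section*{Appendices}

Appendix~\ref{app:proofs} proves the theorems and propositions, Appendix~\ref{app:cor} the corollaries, and Appendix~\ref{app:aux} the lemmas.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

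Work on the event in (W.2). For a unit vector $v$, put $f_v(r)=r^{d-1}e^{nF_n(rv)}\pi(rv)$. The three assumptions give
\begin{equation}\label{eq:ray}
(rf_v(r))'\le(d-h(r))f_v(r).
\end{equation}
The posterior density $f$ of $|\theta|$ is a constant multiple of the average of $f_v$ over the sphere.

If $\underline h(s)>d$, integrating~\eqref{eq:ray} from $s$ to $r$ gives $sf_v(s)\ge(\underline h(s)-d)\int_s^rf_v$. Average over $v$ and let $r\uparrow r_0$. The hazard rate of $f$ at $s$ is then at least $(\underline h(s)-d)_+/s$, which proves the tail bound. Under the condition on $z^*$, we have $\underline h-d\ge\log(1/\delta)$ on $[z^*,r_0)$. Integrating over $[z^*,ez^*]$ completes (a); the case $ez^*\ge r_0$ is trivial.

Inequality~\eqref{eq:ray} also says that $f_v/q$ is non-increasing. Hence $f/q$ is non-increasing, and this likelihood ratio ordering implies (b).

For (c), choose $p\in(0,1)$ with $p^n=1-\delta$. Let $X$ equal $1$ with probability $p$ and $-p/(1-p)$ otherwise, so that $\E X=0$. On these two points set
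\[
p_\theta(x)=c\exp\{x\eps\sigma(|\theta|)-\Psi(|\theta|)\}.
\]
The exponent is bounded, so for small $c$ the two masses sum to less than one. Put the remaining mass on a third point, and take $\pi\propto e^{B|\theta|}$. Then $F=-\Psi(|\cdot|)$, and (B) and (W.1) hold with equality. With probability $1-\delta$ all observations equal $1$. On that event, (W.2) holds with equality and $f\propto q$. \qed

\subsection{Proof of Proposition~\ref{prop:hilbert}}

Write $y=\theta-\theta^*$ and $r=|y|$, and let $g\ge0$ belong to $C^1_c(0,\infty)$. In an eigenbasis of $Q$ with eigenvalues $q_k$, one-dimensional Gaussian integration by parts gives
\[
\E_\Pi[(\theta_k-q_k\partial_k\Phi)\,y_k\,g(r)]=q_k\E_\Pi[g(r)+g'(r)y_k^2/r].
\]
The partial sums over $k$ of both integrands are uniformly bounded. Summing therefore yields
\[
\E_\Pi[(\underline h(r)-\tr Q)g(r)]\le\|Q\|\,\E_\Pi[r\,g'(r)_+].
\]
Let $\phi\ge0$ be continuous, with compact support in the interior of $\{\underline h>\tr Q\}$. Take $g(r)$ to be $\int_0^r\phi$ times a non-increasing cutoff, so that $g'\le\phi$. Remove the cutoff by monotone convergence. With $T(s)=\Pi(r\ge s)$, Fubini's theorem and the monotonicity of $\underline h$ give
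\[
\int\phi(s)(\underline h(s)-\tr Q)T(s)\,ds\le\|Q\|\,\E_\Pi[r\phi(r)].
\]
Thus $-T'(s)\ge(\underline h(s)-\tr Q)_+T(s)/(s\|Q\|)$ for almost every $s$. If $T(z)>0$, the non-decreasing function $-\log T$ is at least the integral of its derivative on $(0,z]$, which proves the claim. \qed

\subsection{A bound for one shell}

Theorems~\ref{thm:log} and~\ref{thm:exact}(b) rest on the same estimate. It uses two lemmas, proved in Appendix~\ref{app:aux}. Write $\bar\ell_\theta=\ell_\theta(X)+K(\theta)$.

\begin{lemma}\label{lem:scale}
Under (E), the variable $\bar\ell_\theta$ has scale $\sigma(|\theta|)$. If the segment $[\theta',\theta]$ avoids the origin, then $\bar\ell_\theta-\bar\ell_{\theta'}$ has scale $|\theta-\theta'|\sup_{x\in[\theta',\theta]}\zeta(|x|)$.
\end{lemma}

\begin{lemma}\label{lem:cgf}
Let $\E e^{\ell}\le1$ and $K=-\E\ell$, and suppose that $\ell+K$ has scale $\sigma\le1$. Then
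\[
\log\E e^{s(\ell+K)}\le s^2\big(e^{2u}K+15e^{-u/\sigma}\big)\qquad\text{for }|s|\le1,\ 0<u\le1 .
\]
If $\E e^\ell=1$, then also $K\le\sigma^2/2$.
\end{lemma}

\begin{proposition}\label{prop:shell}
For $w,\eta\in(0,1)$ there is a constant $C_0=C_0(w,\eta)$ with the following property. Assume (B), (E), $\E e^{\ell_\theta(X)}\le1$, and (W.1) with $\psi\ge0$ non-decreasing. Let $n\ge C_0d$ and $0<z<R\le r_0$, with $R<\infty$ and $\sigma(R)\le1$. Let $\rho\in(0,R]$ be such that $nK\le d$ on $\ball(\rho)$. Define $\bar\zeta=\sup_{z/2\le r<R}\zeta(r)$ and
\[
\Lambda=d\log\Big(\frac Rz+R\bar\zeta\sqrt{n/d}\Big),\qquad A=d\log\frac R\rho,\qquad
\Delta=n\int_{\eta z}^z\psi(r)\frac{dr}r .
\]
If
\begin{equation}\label{eq:shell}
\Delta\ge(1+\eta)\Big(\frac\Lambda w+\frac{wA}{1-w}\Big)+C_0\Big(d+BR+\log\frac1\delta+ne^{-1/(C_0\sigma(R))}\Big),
\end{equation}
then $\Pi(z\le|\theta|<R)\le\delta$ with probability at least $1-\delta$.
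\end{proposition}

\begin{proof}
Choose $u=u(w,\eta)\in(0,1)$ so small that $g=e^{2u}$ satisfies
\begin{equation}\label{eq:u}
\frac gw+u-1\le(1+\eta)\frac{1-w}w,\qquad w+ug\le(1+\eta)w .
\end{equation}
We take $C_0\ge u^{-2}$. Put $t=\log(2/\delta)$, $\tau=15ne^{-u/\sigma(R)}$ and $G=n(F_n-F)$. Jensen's inequality gives $K\ge0$. By the two lemmas and independence,
\begin{equation}\label{eq:mgf}
\log\E e^{sG(\theta)}\le s^2(g\,nK(\theta)+\tau)\qquad\text{for }|s|\le1,\ |\theta|<R .
\end{equation}
Let $\bar\pi$ be the prior normalized on $\ball(R)$, and let $S=\{z\le|\theta|<R\}$. Then $\Pi(S)\le I/D$, where
\[
I=\int_Se^{G-nK}d\bar\pi,\qquad D=\int e^{G-nK}d\bar\pi .
\]
Condition (B) implies
\begin{equation}\label{eq:prior}
\pi(\theta)\le e^{BR}\pi(s\theta)\qquad\text{for }0<s\le1,\ |\theta|<R .
\end{equation}
Hence $\bar\pi(\ball(\rho))\ge e^{-A-BR}$. The quantity $A_0=-\log\int e^{-nK}d\bar\pi$ therefore satisfies $0\le A_0\le A+BR+d$.

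\medskip\noindent\emph{Step 1: the denominator.}
Let $d\varpi=e^{A_0-nK}d\bar\pi$. The relative entropy of $\varpi$ with respect to $\bar\pi$ is non-negative, so $\int nK\,d\varpi\le A_0$. Jensen's inequality and~\eqref{eq:mgf} give
\[
\log D\ge-A_0+\int G\,d\varpi,\qquad
\E\exp\int\{-uG-u^2(g\,nK+\tau)\}\,d\varpi\le1 .
\]
By Markov's inequality, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:den}
\log D\ge-(1+ug)A_0-\tau-t/u .
\end{equation}

\noindent\emph{Step 2: the numerator.}
Partition $S$ into non-empty Borel cells $S_1,\dots,S_N$ of diameter at most $b=\min\{z/2,\sqrt{d/n}/\bar\zeta\}$. The volume bound for coverings allows $N\le(1+4R/b)^d\le9^de^\Lambda$. Pick $\theta_j\in S_j$ with $nK(\theta_j)\le1+\inf_{S_j}nK$. Then $I=\sum_jI_j$, where
\[
I_j=e^{G(\theta_j)}\int_{S_j}e^{G(\theta)-G(\theta_j)}e^{-nK(\theta)}\,d\bar\pi .
\]
By~\eqref{eq:mgf}, we have $\|e^{G(\theta_j)}\|_{w/g}\le e^{wnK(\theta_j)+\tau}$. For $\theta\in S_j$, the segment $[\theta_j,\theta]$ lies in $\{z/2\le|x|<R\}$, so $\bar\ell_\theta-\bar\ell_{\theta_j}$ has scale $\sqrt{d/n}\le u$. Consequently $\|e^{G(\theta)-G(\theta_j)}\|_{1/u}\le e^{d/(2u)}$.

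Define $\lambda\in(0,1)$ by $1/\lambda=g/w+u$. H\"older's inequality, followed by Minkowski's integral inequality in $L^{1/u}$, gives
\[
\sum_j\|I_j\|_\lambda\le e^{1+\tau+d/(2u)}J,\qquad\text{where }J=\int_Se^{-(1-w)nK}d\bar\pi .
\]
Moreover, $\E I^\lambda\le\sum_j\|I_j\|_\lambda^\lambda\le N^{1-\lambda}(\sum_j\|I_j\|_\lambda)^\lambda$. Thus, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:num}
\log I\le\log J+\Big(\frac1\lambda-1\Big)(\Lambda+d\log9)+1+\tau+\frac d{2u}+\frac t\lambda .
\end{equation}

\noindent\emph{Step 3: dilation.}
For $\theta\in S$, condition (W.1) and the monotonicity of $\psi$ give
\[
nK(\theta)-nK(\eta\theta)\ge n\int_\eta^1\psi(s|\theta|)\frac{ds}s\ge\Delta .
\]
Apply~\eqref{eq:prior}, change variables to $\eta\theta$, and use the concavity of $x^{1-w}$. This yields
\begin{equation}\label{eq:J}
J\le\eta^{-d}e^{BR-(1-w)\Delta}\int e^{-(1-w)nK}d\bar\pi\le\eta^{-d}e^{BR-(1-w)(\Delta+A_0)} .
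\end{equation}

Combining~\eqref{eq:den}--\eqref{eq:J}, we find that with probability at least $1-\delta$,
\[
\log\Pi(S)\le-(1-w)\Delta+\Big(\frac gw+u-1\Big)\Lambda+(w+ug)A+c\,(d+BR+t+\tau),
\]
where $c=c(w,\eta)$. By~\eqref{eq:u} and~\eqref{eq:shell}, this is at most $\log\delta$ when $C_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}\label{app:log}

Here $c$ denotes constants that depend only on $\gamma$. Put $M=\log(1+\sqrt{n/d}\,\omega(z))$ and $\rho=z(\gamma e^{-M})^{1/\gamma}$. Condition (G) gives $\sigma(r)\le\omega(r)/\gamma$, and hence
\[
\sigma(\rho)\le e^{-M}\omega(z)\le\sqrt{d/n}.
\]
By~\eqref{eq:sandwich}, we have $nK\le d$ on $\ball(\rho)$. For the last assertion of the theorem, replace $\omega(z)$ by $\omega(z)+z\sqrt{L_1}$ in $M$ and take $\rho=ze^{-M}$. Again $nK\le d$ on $\ball(\rho)$, and the rest of the proof is the same.

Let $z_j=2^jz$. For each $j\ge1$ with $z_j<R$, we apply Proposition~\ref{prop:shell} with $w=\eta=1/2$, inner radius $z_j$, outer radius $R_j=\min(2z_j,R)$, and level $2^{-j}\delta$. For $z_{j-1}\le r<R_j$, condition (G) gives $\omega(r)\le4^{1/\gamma}\omega(z_{j-1})\le2^{(j+1)/\gamma}\omega(z)$. Together with~\eqref{eq:small}, this shows that
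\[
\Lambda+A\le c\,d(j+M),\qquad \sigma(R_j)\le\frac{c}{C\log(e+1/\psi(z_{j-1}))} .
\]
For large $C$, the second bound implies $\sigma(R_j)\le1$ and $C_0ne^{-1/(C_0\sigma(R_j))}\le n\psi(z_{j-1})/4$. The other terms on the right of~\eqref{eq:shell} sum to at most
\[
c\,2^j\big(dM+Bz+d+\log(1/\delta)\big)\le\frac cC\,2^jn\psi(z)\le\frac{2c}C\,n\psi(z_{j-1}),
\]
by~\eqref{eq:new} and the monotonicity of $\psi(r)/r$. Since $\Delta\ge n\psi(z_{j-1})\log2$, condition~\eqref{eq:shell} holds for large $C$. Summing the masses and the failure probabilities over $j\ge1$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Constants may now depend on $\alpha,\beta,\mu,B,\delta,r_0,\kappa$, but not on $n$ or $d$. Choose $\bar r\le1$ so that~\eqref{eq:small} holds on $(0,\bar r)$ and
\begin{equation}\label{eq:rbar}
\big(\sqrt{2\Psi}\big)'(r)=\sqrt{\mu(\alpha+1)/2}\;r^{(\alpha-1)/2}\le r^\beta/4\qquad\text{for }r\le\bar r .
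\end{equation}
This is possible because $\beta>-1$ and $\alpha>2\beta+1$. Put
\[
L=\log(n/d),\qquad \vartheta=\frac12-\frac{\beta+1}{\alpha+1}\in\Big(0,\frac12\Big),\qquad H=\vartheta dL,\qquad k=\sqrt{\beta+1}.
\]
Both $L$ and $H$ tend to infinity. Write $\kappa=(\alpha+1)\vartheta x$ and $z=z_{n,d}(\kappa)$. Then
\[
n\Psi(z)=xH,\qquad \log z=-\frac L{\alpha+1}+O(\log L),
\]
and $\kappa=\kappa^*$ corresponds to $x=1+2/k$.

\subsubsection{The upper bound in (b)}

Let $x>1+2/k$. Condition (E) holds by Lemma~\ref{lem:tensor}. For a large constant $\kappa_1\ge\kappa$, the radius $z_{n,d}(\kappa_1)$ eventually satisfies~\eqref{eq:new} at level $\delta/2$. With $R=2z_{n,d}(\kappa_1)$, Theorem~\ref{thm:log} then gives $\Pi(R\le|\theta|<r_0)\le\delta/2$ with probability at least $1-\delta/2$.

Apply Proposition~\ref{prop:shell} to $z$ and $R$ at level $\delta/2$, with $w=k/(k+1)$ and with $\rho$ defined by $\sigma(\rho)=\sqrt{d/n}$. This $\rho$ is admissible by~\eqref{eq:sandwich}. Direct substitution gives
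\[
\Lambda=H+o(H),\qquad A=H/k^2+o(H),\qquad \Delta=(1-\eta^{\alpha+1})xH .
\]
Hence $\Lambda/w+wA/(1-w)=(1+2/k+o(1))H$. Since $1/\sigma(R)$ grows exponentially in $L$, we have $ne^{-1/(C_0\sigma(R))}=o(d)$. The last group of terms in~\eqref{eq:shell} is therefore $o(H)$. For small fixed $\eta$, condition~\eqref{eq:shell} eventually holds, and so $\mathcal R_S(n,d)\le z$.

\subsubsection{The lower bound in (b)}

It suffices to consider $1\le x<1+2/k$. Define
\[
\rho=\big(L\sqrt{d/n}\big)^{1/(\beta+1)},\qquad b=L^2\sqrt{d/n}\;z^{-\beta}.
\]
These radii satisfy
\begin{equation}\label{eq:vol}
d\log(z/\rho)=H/k^2+o(H),\qquad d\log(z/b)=H+o(H).
\end{equation}

\noindent\emph{Construction.} The shell $\{z\le|\theta|\le(1+2/L)z\}$ contains a ball of radius $z/L$. Take a maximal family of disjoint open balls $U_1,\dots,U_N$ of radius $b$ whose centers $\theta_j$ lie in the concentric ball of half that radius. For large $L$ they lie in the shell. Comparing volumes gives $(z/(4Lb))^d\le N\le(z/(Lb))^d$, so $\log N=H+o(H)$.

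Fix a smooth non-decreasing function $\chi$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. Let $e_0,\dots,e_N$ be the standard basis of $\R^{N+1}$. Define a smooth unit vector field by $v=e_0$ outside $\bigcup_jU_j$, and
\[
v(\theta)=e_0\sin\phi+e_j\cos\phi,\qquad \phi=\tfrac\pi2\chi(|\theta-\theta_j|/b),\qquad\theta\in U_j .
\]
Put
\[
a_1=\sqrt{2\Psi},\qquad a_2(r)=\sqrt{\frac{2H}{k^2n}}\;\chi(r/\rho),\qquad a=\sqrt{a_1^2+a_2^2},\qquad m(\theta)=a(|\theta|)v(\theta).
\]
Take $P_\theta=N(m(\theta),I_{N+1})$, data from $P_0$, and the uniform prior. Conditions (B) and (S) are immediate. Since $K=\Psi+a_2^2/2$ and $a_2$ is non-decreasing, (W.1) holds. The Hessian of $a_2(|\theta|)^2$ has norm $O(\rho^{2\beta}/L)$, so $\nabla F$ is uniformly Lipschitz when $\beta\ge0$.

\medskip\noindent\emph{Verification of (W.2).} At any sample size $n'$,
\[
\sqrt{n'}\,(\nabla F_{n'}-\nabla F)(\theta)=\nabla_\theta\ip{m(\theta)}{Z},\qquad Z=\sqrt{n'}\,\bar X\sim N(0,I_{N+1}).
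\]
We must bound this by $|\theta|^\beta\sqrt{d+t}$ with probability at least $1-e^{-t}$, for every $t>0$.

The derivative $a_2'$ is supported on $[\rho/2,\rho]$, where it is $O(\rho^\beta/\sqrt L)$. With~\eqref{eq:rbar}, this gives $a'\le a_1'+a_2'\le r^\beta/2$ for large $L$. Outside $\bigcup_jU_j$, the gradient therefore has norm at most $|\theta|^\beta|Z_0|/2$. The event $|Z_0|>2\sqrt{d+t}$ has probability at most $2e^{-2-2t}\le e^{-t}/2$.

On $U_j$ we have $a\le c\sqrt{dL/n}$ and $a'\le a_1'\le ca/b$. The gradient there has norm at most
\[
c\,\frac ab\max_i|Z_i|\le c\,|\theta|^\beta L^{-3/2}\max_i|Z_i| .
\]
Since $\log N\le dL$, a union bound gives $\max_i|Z_i|\le c\sqrt{L(d+t)}$ outside an event of probability $e^{-L-t}$. Thus (W.2) holds for all $n'$ and $t$ once $L$ is large.

\medskip\noindent\emph{The posterior at sample size $n$.} The likelihood ratio is $\exp\{\sqrt n\,a\ip vZ-na^2/2\}$. Let $V$ be the volume of $\ball(z)$. The following bounds hold with probability tending to one.

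The likelihood ratio has mean one. By Markov's inequality, its integral over $\ball(\rho)$ is at most $HV(\rho/z)^d$. On $\{\rho\le|\theta|<z\}$ we have $v=e_0$ and $H/k^2\le na^2/2\le cH$, while $|Z_0|\le H^{1/4}$. By~\eqref{eq:vol},
\begin{equation}\label{eq:inner}
\int_{\ball(z)}e^{nF_n}\le V\exp\{-H/k^2+o(H)\}.
\end{equation}

Put $y=\sqrt{x+1/k^2}$, so that $1<y<1+1/k$. On the shell, $na^2/2=(y^2+o(1))H$. Some index $j\ge1$ has $Z_j\ge(1-o(1))\sqrt{2H}$. On the ball $|\theta-\theta_j|<b/2$ we have $v=e_j$, and hence $nF_n\ge(2y-y^2)H-o(H)$. This ball has volume $Ve^{-H+o(H)}$, so
\begin{equation}\label{eq:outer}
\int_{U_j}e^{nF_n}\ge V\exp\{-(y-1)^2H-o(H)\}.
\end{equation}
Since $(y-1)^2<1/k^2$, the ratio of~\eqref{eq:inner} to~\eqref{eq:outer} tends to zero. Thus $\Pi(|\theta|\ge z)\to1$ in probability, and eventually $\mathcal R_S(n,d)\ge z$.

\subsubsection{Proof of (c)}

Fix $d$, and carry out the preceding construction at sample sizes $n_1<n_2<\cdots$, marking its quantities with a subscript $i$. Take $n_1$ large, and let the sequence grow so fast that
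\[
2z_{i+1}\le\rho_i/2,\qquad \sum_ie^{-L_i}\le\frac12,\qquad \sum_{l>i}\frac{H_l}{n_l}\le\frac1{n_i}.
\]
Set $a^2=a_1^2+\sum_ia_{2,i}^2$. Define $v$ as before on the balls of all stages, using a new coordinate for each ball. Let $P_\theta$ be the standard Gaussian measure on $\R^{\mathbb N}$ shifted by $m(\theta)=a(|\theta|)v(\theta)$. This vector has at most two non-zero coordinates, so the likelihood has the same form as before.

At each radius at most one $a_{2,i}'$ is non-zero. On $(0,2z_i]$, the function $n_ia^2$ differs from that of stage $i$ by $O(1)$. The gradient bounds therefore persist, and their failure probabilities sum to at most $e^{-t}/2+\sum_ie^{-L_i-t}\le e^{-t}$. On the same event, $|\ip{m(\theta)}{Z}|\le c\sqrt{H_iL_i(d+t)/n_i}$ on the balls of stage $i$, which gives continuity at the origin. At sample size $n_i$, the balls of later stages lie in $\ball(\rho_i)$, where we used only Markov's inequality. Hence~\eqref{eq:inner} and~\eqref{eq:outer} remain valid.

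\subsubsection{Proof of (a)}

Because $\alpha+1<2(\alpha-\beta)$, Theorem~\ref{thm:general}(a) applies with $z^*=c(d/n)^{1/(2\alpha-2\beta)}$. This is the upper bound.

For the lower bound, let $c_0=1/(2+2|\beta|)$ and $v(\theta)=c_0|\theta|^\beta\theta$. Take the uniform prior and the model $N(m(\theta),I_{d+1})$, where
\[
m(\theta)=\Big(v(\theta),\ \sqrt{1+2\Psi(|\theta|)-|v(\theta)|^2}\Big).
\]
Let the data be $X=(Y,0)$ with $Y\sim N(0,I_d)$. Then $\ell_\theta(X)=\ip{v(\theta)}Y-\Psi(|\theta|)$, so (W.1) holds. With $Z=\sqrt n\,\bar Y$, we have $\sqrt n\,|\nabla F_n-\nabla F|\le|\theta|^\beta|Z|/2$. Since $\PP(|Z|^2>4(d+t))\le2^{d/2}e^{-d-t}\le e^{-t}$, condition (W.2) holds as well.

Put $\hat r=(|Z|/\sqrt n)^{1/(\alpha-\beta)}$, which tends to zero in probability. Then
\[
nF_n(\hat ry)=n\hat r^{\alpha+1}f(y),\qquad f(y)=c_0|y|^\beta\ip{Z/|Z|}{y}-\Psi(|y|).
\]
The function $f$ depends continuously on $|y|$ and $\ip{Z/|Z|}y$ alone. It vanishes at $0$ and is positive at small positive multiples of $Z/|Z|$. Hence there are $c_1,c_2>0$, independent of $d$, such that $f\le c_1$ on $\ball(c_2)$ and $f\ge2c_1$ on another ball of radius $c_2$ inside $\ball(1)$. When $\hat r<r_0$, it follows that
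\[
\Pi(|\theta|<c_2\hat r)\le\exp(-c_1n\hat r^{\alpha+1}).
\]
There is $c_\delta>0$ such that $|Z|\ge c_\delta\sqrt d$ with probability at least $(1+\delta)/2$, for every $d$. On this event, $\hat r\ge c(d/n)^{1/(2\alpha-2\beta)}$ and $n\hat r^{\alpha+1}\to\infty$. This proves the lower bound. \qed

\section{Proofs of corollaries}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:strong}}

Put $r_1=(\eps_2+B/n)/m$ and $r_2=\sqrt{d/(nm)}$. Then $h(r)=nm\,r(r-r_1)$. For $r\ge r_1+r_2$, we have $\underline h=h$ and $(h(r)-d)/r\ge nm(r-r_1-r_2)$. Theorem~\ref{thm:general}(a) gives $\Pi(|\theta|\ge r_1+r_2+s)\le e^{-nms^2/2}$, which is the upper bound.

As $r_0\to\infty$, the law attained in Theorem~\ref{thm:general}(c) converges to the one with density proportional to $r^{d-1}e^{-nm(r-r_1)^2/2}$ on $(0,\infty)$. This law has a non-decreasing likelihood ratio with respect to both $N(r_1,1/(nm))$ and $\chi_d/\sqrt{nm}$. For $\delta\le1/4$, its $(1-\delta)$-quantile is therefore at least $\max\{r_1,c\sqrt{(d+\log(1/\delta))/(nm)}\}$, with $c$ universal. \qed

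\subsection{Proof of Corollary~\ref{cor:global}}

Fix $r_1\le\bar r$ such that~\eqref{eq:power} holds on $(0,r_1]$. By monotonicity, $\psi(r)\ge c\max\{r\zeta(r),r,1\}$ for $r\ge r_1/e$. For large $n/d$, Theorem~\ref{thm:general}(a) thus gives contraction at radius $r_1$ and level $\delta/2$. Now apply Theorem~\ref{thm:exact}(b), at level $\delta/2$, to the model restricted to $\ball(r_1)$. \qed

\subsection{Proof of Corollary~\ref{cor:mix}}

Let $|\theta|\le1/2$ and $T=\tanh\ip{\upsilon}{X-\xi}$. The score is
\[
\nabla\ell_\theta(X)=\big(X-\xi-T\upsilon,\ T(X-\xi)-\upsilon\big).
\]
Its inner product with a unit vector $(v_1,v_2)$ is at most $|\ip X{v_1}|+|\ip X{v_2}|+2$ in absolute value. Hence (E) holds with $\zeta$ a universal constant. Gaussian integration by parts gives $\E[T\ip\upsilon X]=|\upsilon|^2\E(1-T^2)$, so
\[
-\ip{\nabla F(\theta)}\theta=|\xi|^2+|\upsilon|^2\E T^2+2\ip\upsilon\xi\,\E T .
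\]
Since $\tanh$ is odd and $1$-Lipschitz, $|\E T|\le|\ip\upsilon\xi|$. The event $|\ip\upsilon{X-\xi}|\ge|\upsilon|$ has probability at least $\PP(N(0,1)\ge1)$, so $\E T^2\ge c|\upsilon|^2$. The last display is therefore at least $|\xi|^2/2+c|\upsilon|^4\ge c'|\theta|^4$. Apply Theorem~\ref{thm:log} with $\psi(r)=c'r^4$ and with $R=r_0$ small enough for~\eqref{eq:small}. \qed

\section{Proofs of auxiliary results}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:tensor}}

Let $Y=\ip{\nabla\ell_\theta(X)-\nabla F(\theta)}v/\zeta(|\theta|)$, and let $S_n$ be a sum of $n$ independent copies of $Y$. The hypothesis gives $\PP(S_n^2/n>d+t)\le e^{-t}$ for $t>0$, so $\E e^{S_n^2/(2n)}\le2e^{d/2}$. Since $sS_n\le ns^2/2+S_n^2/(2n)$, we obtain
\[
(\E e^{sY})^n\le2e^{d/2}e^{ns^2/2}.
\]
Take $n$-th roots and let $n\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:scale}}

Let $c$ be the integral of $\zeta(|x|)$ along the segment. By the fundamental theorem of calculus, $(\bar\ell_\theta-\bar\ell_{\theta'})/c$ is a weighted average of variables of scale one. By Jensen's inequality it has scale one, which gives the second claim. For the first, take $\theta'=s\theta$, so that $c\le\sigma(|\theta|)$. Let $s\downarrow0$ and apply Fatou's lemma. \qed

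\subsection{Proof of Lemma~\ref{lem:cgf}}

Replacing $\ell$ by $\ell-\log\E e^\ell$ leaves $\ell+K$ unchanged and does not increase $K$. We may therefore assume that $\E e^\ell=1$. Then $1\le e^K=\E e^{\ell+K}\le e^{\sigma^2/2}$, which proves the last claim.

With $\varphi(x)=e^x-1-x$, we have $K=\E\varphi(\ell)$ and $\log\E e^{s(\ell+K)}\le\E\varphi(s\ell)$. If $|\ell|\le u$, Taylor's theorem gives $\varphi(s\ell)\le s^2e^{2u}\varphi(\ell)$. If $|\ell|>u$, the power series gives
\[
\varphi(s\ell)\le s^2e^{|\ell|}\le s^2e^{u-u/\sigma}e^{|\ell|/\sigma}.
\]
Finally, $\E e^{|\ell|/\sigma}\le2e^{1/2+K/\sigma}\le2e$ and $2e^2<15$. Adding the two contributions proves the lemma. \qed

\end{document}
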